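# A short proof of global well-posedness for the inhomogeneous wave kinetic equation and its hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ampatzoglou, Miller, Pavlović and Tasković proved that the inhomogeneous 4-wave kinetic equation and its hierarchy are globally well-posed near vacuum in polynomially weighted $L^\infty$ spaces. We give a short proof. One pointwise inequality bounds all four collision terms. We then let the one-particle weight grow slightly along trajectories, and the product rule shows that the Duhamel operator of the whole hierarchy is a contraction. No Dyson expansion or board game is needed. The proof also gives existence without admissibility and uniqueness without smallness.

## 1. Introduction

### 1.1. Setting

Fix $p>1$, $q>3$ and $\alpha,\beta,T>0$. For $z=(x,v)\in\mathbb R^3\times\mathbb R^3$ put
$$
m(v)=\langle\beta v\rangle^{-q},\qquad w(z)=\langle\alpha x\rangle^{-p}m(v),\qquad \langle y\rangle=(1+|y|^2)^{1/2}.
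$$
The wave kinetic equation is
$$
\partial_tf+v\cdot\nabla_xf=\int_{\mathbb R^9}\delta(\Sigma)\delta(\Omega)\,(f_1f_2f_3+ff_2f_3-ff_1f_3-ff_1f_2)\,dv_1dv_2dv_3 ,
$$
where $f_i=f(t,x,v_i)$, $\Sigma=v+v_1-v_2-v_3$ and $\Omega=|v|^2+|v_1|^2-|v_2|^2-|v_3|^2$.

Let $c=(v+v_1)/2$ and $r=|v-v_1|/2$. On $\Sigma=0$ we have $\Omega=2r^2-2|v_2-c|^2$. In polar coordinates about $c$, the collision measure therefore becomes
$$
d\lambda=\frac r4\,d\sigma\,dv_1,\qquad v_2=c+r\sigma,\quad v_3=c-r\sigma,\quad\sigma\in\mathbb S^2 .
$$

We work along free trajectories, with the unknown $g(t,x,v)=f(t,x+tv,v)$. Put $v_0=v$ and
$$
z_i=(x_i,v_i),\qquad x_i=x+t(v-v_i),\qquad i=0,1,2,3,
$$
so that $z_0=z$. For a function $H$ of three phase points define
$$
B_tH(z)=\int\big[H(z_1,z_2,z_3)+H(z_0,z_2,z_3)-H(z_0,z_1,z_3)-H(z_0,z_1,z_2)\big]\,d\lambda .
$$
Let $B_t^+$ be the same operator with four plus signs. Thus $|H|\le H'$ implies $|B_tH|\le B_t^+H'$. The mild form of the equation is
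$$
g(t)=f_0+\int_0^tB_s\big(g(s)^{\otimes3}\big)\,ds. \tag{E}
$$

The hierarchy concerns sequences $G=(g^{(k)})_{k\ge1}$, where $g^{(k)}$ is a symmetric function of $\zeta_1,\dots,\zeta_k\in\mathbb R^6$. Let $B_{t,j}$ denote $B_t$ acting on the arguments $j,k+1,k+2$:
$$
B_{t,j}g^{(k+2)}(\zeta_1,\dots,\zeta_k)=B_t\big[g^{(k+2)}(\zeta_1,\dots,\zeta_{j-1},\,\cdot\,,\zeta_{j+1},\dots,\zeta_k,\,\cdot\,,\,\cdot\,)\big](\zeta_j).
$$
In terms of $g^{(k)}(t,X,V)=f^{(k)}(t,X+tV,V)$, the mild form of the wave kinetic hierarchy of [3] with datum $F_0=(f_0^{(k)})$ is
$$
g^{(k)}(t)=f_0^{(k)}+\sum_{j=1}^k\int_0^tB_{s,j}\,g^{(k+2)}(s)\,ds,\qquad k\ge1. \tag{H}
$$

The norms are
$$
\|g\|=\sup\frac{|g|}{w},\qquad \|G\|_a=\sup_{k\ge1}\,\sup\frac{|g^{(k)}|}{(aw)^{\otimes k}}\quad(a>0).
$$
The norm with parameter $\mu$ in [3] is $\|\cdot\|_a$ with $a=e^{-\mu}$.

Since $B_t$ integrates over a null set of triples, we take all functions to be Borel and defined everywhere. For (E) one may equally work modulo null sets (§7.2).

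A *solution* of (E) satisfies (E) everywhere for $t\in[0,T]$ and has $\sup_t\|g(t)\|<\infty$. A *solution* of (H) is defined in the same way, with $\sup_t\|G(t)\|_a<\infty$ for some $a$. The mild solutions of [3] are also required to be norm-continuous in $t$. By the product rule, if $g$ solves (E), then $(g^{\otimes k})_k$ solves (H).

A datum $F_0$ is *admissible* if the $f_0^{(k)}$ are symmetric probability densities with $f_0^{(k)}=\int f_0^{(k+1)}d\zeta_{k+1}$.

### 1.2. The theorem

Put
$$
J_p=\int_{\mathbb R}\langle s\rangle^{-p}ds,\qquad K=\frac{2\pi J_p}{\alpha}\int_{\mathbb R^3}m(v)\,dv .
$$

**Theorem.** *Let $M>0$ satisfy $6KM^2\le1$.*

**(A) The equation.** *If $\|f_0\|\le M/2$, then (E) has exactly one solution with $\sup_t\|g(t)\|\le M$. It is Lipschitz in $t$ for $\|\cdot\|$, and it is non-negative if $f_0$ is. Two such solutions satisfy*
$$
\|g(t)-\tilde g(t)\|\le2\|f_0-\tilde f_0\| .
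$$
*In particular $\|g(t)\|\le2\|f_0\|$.*

**(B) The hierarchy.** *For any datum, (H) has at most one solution. If $\|F_0\|_{M/2}<\infty$, a solution exists, is Lipschitz in $t$ for $\|\cdot\|_M$, and satisfies*
$$
\|G(t)\|_M\le\|F_0\|_{M/2}.
$$

**(C) Admissible data.** *If $F_0$ is admissible and $\|F_0\|_{M/2}<\infty$, then the densities $f_0^{(k)}$ have versions of the form $\mathbb E\,h^{\otimes k}$, where $h$ is a random function with $0\le h\le\frac M2w$. For these versions the solution is non-negative and $\|G(t)\|_M\le1$.*

**(D) Conservation laws.** *Let $p>3$. Let $\phi(z)$ be $1$, a component of $v$, or $|v|^2$, and assume $q>3$, $q>4$ or $q>5$ respectively. For every solution of (H) and all $\ell\le k$, the integral $\int_{\mathbb R^{6k}}\phi(\zeta_\ell)f^{(k)}(t)$ is independent of $t$. In particular, so is $\int_{\mathbb R^6}\phi f(t)$ for every solution of (E).*

This contains both main theorems of [3], Theorems 1.4 and 1.8. Their hypotheses are $24CM^2<1$ and $e^{2\mu}>32C$ respectively, where
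$$
C=\frac{16p\pi^3}{\alpha(p-1)}\Big(\frac13+\frac1{q-3}\Big)\max\{\beta^q,\beta^{-3q}\}.
$$
From $\langle y\rangle\ge\max\{1,|y|\}$ we get $J_p\le\frac{2p}{p-1}$ and $\int m\le4\pi\beta^{-3}(\frac13+\frac1{q-3})$. Hence $K\le C/\pi$, and either hypothesis implies $6KM^2\le1$. For the hierarchy take $M=e^{-\mu}$, so that $M/2=e^{-\mu'}$ with $\mu'=\mu+\ln2$, as in [3].

Two points in the statements of [3] must be read as they are used in the proofs there. The conserved quantities are integrated in $x$ as well as $v$, and admissible densities are taken in a version as in (C). Section 7 shows that the statements are false otherwise. It also shows that tensorized or continuous data need no change of version.

### 1.3. Previous work and what is new

Ampatzoglou [1] proved global well-posedness of the equation for Gaussian weights. Polynomial weights and the hierarchy were treated in [3], following the same authors' work on the Boltzmann hierarchy [4]. Ampatzoglou and Léger [2] later constructed global strong solutions of the equation, and proved scattering, in spaces without spatial weights. In the spatially homogeneous case, local well-posedness is due to Germain, Ionescu and Tran [6] for the equation and to Rosenzweig and Staffilani [10] for the hierarchy.

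I know of no proof of the global theorem for the hierarchy other than that of [3]. The two proofs compare as follows.

| Step | In [3] | Here |
|---|---|---|
| Collision estimate | Separate cases, using a time integral in two orthogonal directions and singular angular integrals, after Toscani [11] | One pointwise inequality and an integral along a line |
| Uniqueness for (H) | Iterated Duhamel expansion and a Klainerman–Machedon board game [9] | A contraction, by the product rule |
| Existence for (H) | Hewitt–Savage theorem, for admissible data | The same contraction, for signed data |
| Positivity for (E) | Kaniel–Shinbrot iteration, by reference to [1] | Replace $g$ by $g_+$ in the fixed point problem |

The main new ingredient is Lemma 2. The statement also improves on [3] in four ways:

- Existence for (H) does not need admissibility.
- The estimate in (B) does not need tensorized data.
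- Uniqueness holds for every $\mu\in\mathbb R$.
- Each conservation law needs one power less of velocity decay.

Several ideas are borrowed. The use of the collision invariant $|x-tv|^2$ with integration along lines is classical near vacuum; see Illner and Shinbrot [8]. Inequality (1) below is used for velocities in the appendix of [3], and we apply it to positions too. The uniform bound in Lemma 1 is of the type proved in [6] and, by angular averaging, in [2].

Time-dependent weights are standard in the short-time theory of the Boltzmann hierarchy; see Ukai [12] and [5, Chapter 5]. Our weight grows at a rate that depends on the trajectory and is integrable along it, which makes the argument global. Truncation is a standard way to prove positivity, and the mixture argument for (C) follows [3, 4].

Apart from textbook analysis, the only result we quote is the classical Hewitt–Savage theorem, and it is used only for (C).

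## 2. The collision estimate

Define $\nu(t,z)=B_t^+(w^{\otimes3})(z)/w(z)$.

**Lemma 1.** *There is $L<\infty$ such that, for all $t$ and $z$,*
$$
\int_0^\infty\nu(s,z)\,ds\le K,\qquad \nu(t,z)\le L .
$$

*Proof.* If $|y_2|^2+|y_3|^2=|y_0|^2+|y_1|^2$, then for $i=0,1$,
$$
\langle y_2\rangle\langle y_3\rangle\ge\langle y_i\rangle,\qquad \sqrt2\,\max\{\langle y_2\rangle,\langle y_3\rangle\}\ge\langle y_i\rangle. \tag{1}
$$
This applies to $y_i=\beta v_i$. It also applies to $y_i=\alpha x_i$, because $x_i=(x+tv)-tv_i$ and collisions conserve momentum and energy.

Write $w_i=w(z_i)$ and $\eta=\min\{1,\,2^{q/2}(m(v_2)+m(v_3))\}$. The first inequality in (1) for positions, and both for velocities, give
$$
w_2w_3\le\eta\min\{w_0,w_1\}.
$$
Clearly also $w_2,w_3\le\eta$. So each of the four products $w_1w_2w_3$, $w_0w_2w_3$, $w_0w_1w_3$, $w_0w_1w_2$ is at most $\eta w_0w_1$. Therefore
$$
\nu(t,z)\le\iint r\,\eta\,w_1\,d\sigma\,dv_1. \tag{2}
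$$

For the first bound, use $\eta\le1$ in (2). With $u=v-v_1$,
$$
\int_0^\infty\nu\,ds\le2\pi\int m(v_1)\int_0^\infty|u|\,\langle\alpha(x+su)\rangle^{-p}\,ds\,dv_1 .
$$
Keeping only the component of $x+su$ along $u$ bounds the inner integral by $J_p/\alpha$. This gives $K$.

For the second bound, keep only the component of $c\pm r\sigma$ along a fixed unit vector $e$:
$$
r\int_{\mathbb S^2}m(c\pm r\sigma)\,d\sigma\le2\pi r\int_{-1}^1\langle\beta(c\cdot e+rs)\rangle^{-q}ds\le\frac{2\pi J_q}{\beta}.
$$
Since $w_1\le m(v_1)$, (2) gives $\nu\le L:=2^{q/2}\,4\pi J_q\,\beta^{-1}\int m$. ∎

## 3. The equation: proof of (A)

Consider the Borel functions on $[0,T]\times\mathbb R^6$ with $|g|\le Mw$. They form a complete metric space for $d(g,\tilde g)=\sup_t\|g(t)-\tilde g(t)\|$. On this space
$$
|g^{\otimes3}|\le M^3w^{\otimes3},\qquad |g^{\otimes3}-\tilde g^{\otimes3}|\le3M^2d(g,\tilde g)\,w^{\otimes3}.
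$$
Let $\Phi g$ be the right side of (E). Lemma 1 gives
$$
\|\Phi g(t)\|\le\tfrac M2+KM^3\le M,\qquad d(\Phi g,\Phi\tilde g)\le3KM^2d(g,\tilde g)\le\tfrac12d(g,\tilde g). \tag{3}
$$
So $\Phi$ has a unique fixed point $g$, and $\|g(t)-g(s)\|\le LM^3|t-s|$. For two data, the same estimate gives $d(g,\tilde g)\le\|f_0-\tilde f_0\|+\frac12d(g,\tilde g)$, which is the stability bound.

Now let $f_0\ge0$, and write $g_+=\max\{g,0\}$. The map $g\mapsto\Phi(g_+)$ is also a contraction of the same space. Let $\hat g$ be its fixed point.

Wherever $\hat g(s,z)\le0$, three of the four terms of $B_s(\hat g_+^{\otimes3})(z)$ vanish and the remaining one is non-negative. Thus the Lipschitz function $s\mapsto\hat g(s,z)$ starts non-negative and is non-decreasing on every interval on which it is negative. So it is never negative. Hence $\hat g=\hat g_+$ solves (E), and $g=\hat g\ge0$. ∎

## 4. The hierarchy: proof of (B)

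The difficulty in (H) is that the $k$-th equation has $k$ collision terms. We match them with the $k$ terms of $\partial_t(W^{\otimes k})$ for a suitable weight $W$.

Let $I=[t_0,t_1]\subset[0,T]$, and let $\kappa,b>0$ satisfy
$$
\sup_z\int_I\nu(s,z)\,ds\le\kappa,\qquad 6\kappa b^2\le1. \tag{4}
$$
For $t\in I$ define
$$
W(t,z)=\frac b2\,w(z)\Big(1+\frac1{2\kappa}\int_{t_0}^t\nu(s,z)\,ds\Big).
$$
Then $\frac12bw=W(t_0)\le W(t)\le\frac34bw$. Let $Y$ be the Banach space of sequences of symmetric Borel functions $g^{(k)}$ on $I\times\mathbb R^{6k}$ with finite norm
$$
\|G\|_Y=\sup_k\,\sup_{t\in I}\,\sup\frac{|g^{(k)}(t)|}{W(t)^{\otimes k}} .
$$
Define
$$
(\mathcal DG)^{(k)}(t)=\sum_{j=1}^k\int_{t_0}^tB_{s,j}\,g^{(k+2)}(s)\,ds .
$$
The linear operator $\mathcal D$ preserves measurability and symmetry.

**Lemma 2.** *If $\|G\|_Y\le1$, then*
$$
|(\mathcal DG)^{(k)}(t)|\le\tfrac23\big(W(t)^{\otimes k}-W(t_0)^{\otimes k}\big).
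$$
*In particular, $\mathcal D$ has norm at most $\frac23$ on $Y$.*

*Proof.* For each $z$, the function $W(\cdot,z)$ is Lipschitz, with $\partial_sW=\frac b{4\kappa}\nu w$ for almost every $s$. Since $W\le bw$,
$$
B_s^+\big(W(s)^{\otimes3}\big)\le b^3\nu w=4\kappa b^2\,\partial_sW\le\tfrac23\,\partial_sW .
$$
Hence, at each $(\zeta_1,\dots,\zeta_k)$ and for almost every $s$,
$$
\sum_{j=1}^k\big|B_{s,j}g^{(k+2)}(s)\big|\le\frac23\sum_{j=1}^k\partial_sW(s,\zeta_j)\prod_{i\ne j}W(s,\zeta_i)=\frac23\,\partial_s\big(W(s)^{\otimes k}\big).
$$
Integrate from $t_0$ to $t$. ∎

**Existence.** By Lemma 1, (4) holds with $I=[0,T]$, $\kappa=K$ and $b=M$. Let $A=\|F_0\|_{M/2}$, so that $|f_0^{(k)}|\le AW(0)^{\otimes k}$. If $\|G\|_Y\le A$, Lemma 2 gives
$$
\big|f_0^{(k)}+(\mathcal DG)^{(k)}(t)\big|\le AW(0)^{\otimes k}+\tfrac23A\big(W(t)^{\otimes k}-W(0)^{\otimes k}\big)\le AW(t)^{\otimes k}.
$$
So $G\mapsto F_0+\mathcal DG$ is a contraction of the closed ball of radius $A$ in $Y$. Its fixed point solves (H) and satisfies $|g^{(k)}(t)|\le A(\frac34Mw)^{\otimes k}$. In particular $\|G(t)\|_M\le A$.

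**Continuity in time.** Inserting this bound and $\nu\le L$ into (H) gives
$$
\|G(t)-G(s)\|_M\le ALM^2\,|t-s|\,\sup_k k\big(\tfrac34\big)^{k+2},
$$
and the supremum is finite.

**Uniqueness.** Let $G$ be the difference of two solutions with the same datum. Choose $b$ with $\sup_t\|G(t)\|_{b/2}<\infty$, and put $\kappa=1/(6b^2)$. On every interval $I=[t_0,t_1]$ of length at most $\kappa/L$, condition (4) holds and $G\in Y$.

If $G(t_0)=0$, then $G=\mathcal DG$ on $I$, so $G=0$ on $I$ by Lemma 2. Since $G(0)=0$, finitely many such steps give $G=0$ on $[0,T]$. ∎

## 5. Admissible data: proof of (C)

We use the following classical result.

**Hewitt–Savage theorem [7].** *Let $P_k$, $k\ge1$, be symmetric Borel probability measures on $(\mathbb R^6)^k$, each a marginal of the next. Then there is a random Borel probability measure $\rho$ on $\mathbb R^6$ such that $P_k=\mathbb E\,\rho^{\otimes k}$ for all $k$.*

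Apply it to the measures with densities $f_0^{(k)}$. For every half-open dyadic cube $Q\subset\mathbb R^6$,
$$
\mathbb E\,\rho(Q)^k=\int_{Q^k}f_0^{(k)}\le\|F_0\|_{M/2}\Big(\frac M2\int_Qw\Big)^k .
$$
Taking $k$-th roots and letting $k\to\infty$ gives $\rho(Q)\le\frac M2\int_Qw$ almost surely. After discarding one null event, this holds for all dyadic cubes. It then holds for all open sets, so $\rho$ is absolutely continuous.

Let $Q_n(z)$ be the dyadic cube of side $2^{-n}$ containing $z$, and set
$$
h_n(z)=\frac{\rho(Q_n(z))}{|Q_n(z)|},\qquad h=\limsup_{n\to\infty}h_n. \tag{5}
$$
The function $h$ is jointly measurable in $z$ and the random parameter. It satisfies $0\le h\le\frac M2w$ everywhere, because $w$ is continuous. By Lebesgue's differentiation theorem it is a density of $\rho$. So $\mathbb E\,h^{\otimes k}$ is a version of $f_0^{(k)}$.

Let $g_h$ be the solution of (E) with datum $h$. By (A), $0\le g_h\le Mw$. It is jointly measurable, being the pointwise limit of its Picard iterates. Each sequence $(g_h^{\otimes k})_k$ solves (H), so by Fubini's theorem
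$$
g^{(k)}(t)=\mathbb E\,g_h(t)^{\otimes k}
$$
solves (H) with datum $(\mathbb E\,h^{\otimes k})_k$. By (B) it is the only solution, and $0\le g^{(k)}\le(Mw)^{\otimes k}$. ∎

## 6. Conservation laws: proof of (D)

Fix $t$. Put $y=x+tv$, and write $v=c+r\omega$, $v_1=c-r\omega$ with $\omega\in\mathbb S^2$. Then
$$
z_i=(y-tv_i,v_i),\qquad dz\,d\lambda=2r^3\,dy\,dc\,dr\,d\omega\,d\sigma. \tag{6}
$$
This measure is invariant under $\omega\mapsto-\omega$, under $\sigma\mapsto-\sigma$, and under $\omega\leftrightarrow\sigma$. These maps generate a group that permutes $z_0,\dots,z_3$ transitively.

The hypotheses of (D) ensure that $w$ and $\phi w$ are integrable. Let $H$ be symmetric and bounded by a multiple of $w^{\otimes3}$. Since $\nu\le L$, each of the four terms of $\int\phi\,B_tH\,dz$ converges absolutely. In each term, use a symmetry to rename the point omitted from $H$ as $z_0$. This gives
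$$
\int\phi\,B_tH\,dz=\iint\big[\phi(z_0)+\phi(z_1)-\phi(z_2)-\phi(z_3)\big]H(z_1,z_2,z_3)\,d\lambda\,dz=0. \tag{7}
$$

Multiply (H) by $\phi(\zeta_\ell)$ and integrate. Fubini's theorem applies because $|B_{s,j}g^{(k+2)}|$ is bounded by a multiple of $w^{\otimes k}$. In the $j$-th term integrate first in $\zeta_j$. The result vanishes by (7), used with $\phi$ if $j=\ell$ and with $1$ otherwise.

Thus $\int\phi(\zeta_\ell)g^{(k)}(t)$ is constant. By translation in the positions it equals $\int\phi(\zeta_\ell)f^{(k)}(t)$. For (E), apply this to $(g^{\otimes k})_k$. ∎

This completes the proof of the theorem.

## 7. Remarks on the formulation in [3]

### 7.1. The conservation laws

In [3] these are printed for almost every $x$, with no integration in $x$. The proof given there establishes the integrated identities, as in (D).

The pointwise form cannot hold. For $p>3$,
$$
\int|f(t,x,v)|\,dv\le M\int\langle\alpha(x-tv)\rangle^{-p}dv=O(t^{-3})
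$$
uniformly in $x$ and $T$. So $\int f\,dv$ is not constant in time for any nonzero $f_0\ge0$. Likewise, $\int f^{(k)}dV=1$ for almost every $X$ is incompatible with total mass one.

### 7.2. Null sets in the equation

If $N\subset\mathbb R^6$ is null, then $\{z_0\in N\}$ is null for $dz\,d\lambda$. By the symmetry of (6), so is each set $\{z_i\in N\}$. Hence changing $g$ on a null set changes $B_t(g^{\otimes3})$ only on a null set.

The estimates (3) therefore hold with essential suprema too. So (A) and the conservation laws for (E) also hold for $L^\infty$ classes.

### 7.3. Tensorized and continuous data

For these data (C) needs no change of version. If $f_0^{(k)}=f_0^{\otimes k}$, then $\|F_0\|_{M/2}<\infty$ forces $\|f_0\|\le M/2$, and we take $h=f_0$.

Suppose instead that all $f_0^{(k)}$ are continuous. The quantity $\mathbb E\prod_ih_{n_i}(\zeta_i)$ is the average of $f_0^{(k)}$ over $\prod_iQ_{n_i}(\zeta_i)$. Taking $k=2$ shows that $\mathbb E|h_n(z)-h_{n'}(z)|^2\to0$ as $n,n'\to\infty$, locally uniformly in $z$.

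Choose a subsequence with $\mathbb E|h_{n_{l+1}}(z)-h_{n_l}(z)|^2\le4^{-l}$ for $|z|\le l$, and use it in (5). For every $z$, the sequence $h_{n_l}(z)$ then converges almost surely. Bounded convergence gives $\mathbb E\,h^{\otimes k}=f_0^{(k)}$ everywhere.

### 7.4. Arbitrary versions

Parts (B) and (D) hold for every symmetric Borel version of the data with finite norm. Non-negativity does not, as the following example shows.

The velocities in a collision are the vertices of a rectangle. So $B_t$ sees only the null set $S$ of triples whose velocities form a possibly degenerate right triangle.

Let $f_0$ be a probability density with $\|f_0\|\le M/2$, supported in $|v|\le R$. Let $\psi\ge0$ be continuous with compact support. Add $1_S\psi^{\otimes3}$ to the third member of $(f_0^{\otimes k})_k$. This does not change the datum in $L^1$, but the first component of the solution becomes
$$
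g(t)+\int_0^tB_s(\psi^{\otimes3})\,ds ,
$$
where $g$ solves (E). For $|v|>\sqrt2R$ we have $f_0=B_s(f_0^{\otimes3})=0$, so $g(t,z)=O(t^2)$ there.

Take $\psi$ positive at three vertices of a velocity rectangle and zero at the fourth, at a common position. Then the continuous function $B_0(\psi^{\otimes3})$ is positive somewhere. Its integral vanishes as in (7), so it is also negative somewhere. Translating $\psi$ in $v$ moves such a point into $|v|>\sqrt2R$, and near that point the solution is negative for small $t>0$.
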